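\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Dehn Functions of Metabelian Groups]{A Short Proof of an Exponential Bound for Dehn Functions of Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\fl}{fl}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Wang's upper bound $2^{n^{2k}}$ for the Dehn function of a finitely presented metabelian group. The proof yields the sharp bound $2^n$, and so answers a question of Wang. It also shows that relative Dehn functions of finitely generated metabelian groups are at most exponential.
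\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A group is \emph{metabelian} if it has an abelian normal subgroup with abelian quotient. We study how hard it is to derive a relation in such a group from a finite presentation $G=\langle X\mid \mathcal R\rangle$. The \emph{area} of a word $w$ representing $1$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product is freely equal to $w$. The \emph{Dehn function} is
\[\delta_G(n)=\max\{\area(w)\mid w=_G1,\ |w|\leqslant n\}.\]
As usual, $f\preccurlyeq g$ means that $f(n)\leqslant Cg(Cn)+Cn+C$ for some constant $C$ and all $n$, and $f\approx g$ means $f\preccurlyeq g\preccurlyeq f$.

Exponential Dehn functions occur in several familiar metabelian groups.
\begin{enumerate}[(1)]
\item The Baumslag--Solitar group $BS(1,2)$ has Dehn function $\approx2^n$; see \cite{GH}.
\item Kassabov and Riley \cite{KR} proved the same for Baumslag's finitely presented metabelian group containing $\Z\wr\Z$.
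\item For the groups $\Z^m\rtimes\Z$, Bridson and Gersten \cite{BG} obtained a dichotomy between polynomial and exponential Dehn functions.
\end{enumerate}
A bound covering the whole class was found by Wang.

\begin{theorem}[{\cite[Theorem 1.3]{W1}}]
\label{wang}
Let $G$ be a finitely presented metabelian group, and let $k$ be the least torsion-free rank of an abelian quotient $G/A$ with $A$ abelian. Then $\delta_G(n)\preccurlyeq n^2$ if $k=0$, and $\delta_G(n)\preccurlyeq 2^{n^{2k}}$ if $k>0$.
\end{theorem}

The gap between this bound and the examples led Wang to the following question, which to our knowledge has remained open.

\begin{ques}[{\cite[Question 1.1]{W1}, \cite[Problem 1.1]{W2}}]
\label{question}
Does $\delta_G(n)\preccurlyeq2^n$ hold for all finitely presented metabelian groups $G$?
\end{ques}

Our purpose is to give a simple proof of Theorem~\ref{wang}. The simplifications also remove the loss in the exponent, so what we prove is the following.

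\begin{theorem}
\label{main}
Let $G$ and $k$ be as in Theorem~\ref{wang}. Then
\begin{enumerate}[(1)]
\item $\delta_G(n)\preccurlyeq n^2$ if $k=0$;
\item $\delta_G(n)\preccurlyeq 2^n$ if $k>0$.
\end{enumerate}
\end{theorem}

Since $2^n\leqslant2^{n^{2k}}$ for $k>0$, this contains Theorem~\ref{wang} and answers Question~\ref{question}.

We keep Wang's division of the problem into two tasks: solving a membership problem in a module, and bounding the cost of commuting two elements of $A$. Three observations make the proof short.
\begin{enumerate}[(i)]
\item Each step of division by a Gr\"obner basis lowers a suitable weighted $\ell^1$-norm by at least $1$. So the growth of coefficients need not be tracked.
\item Interchanging two adjacent letters of a conjugating word can be paid for from either end of the word, and the nearer end is cheap. This gives a single recursion for the cost of commuting, valid in an arbitrary finite presentation on our generators. It replaces the auxiliary groups $H_r$, $G_r$ and the lemmas on semi-ordered words that \cite{W1} takes from Bieri and Strebel \cite[Section 3]{BS}, as well as the second induction in \cite[Lemma 5.4]{W1}.
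\item The module element attached to a word can be read off from the edges that the word crosses. So we need neither ordered forms for elements of $A$ nor estimates for the cost of module operations.
\end{enumerate}
Apart from Dickson's lemma and basic facts on Dehn functions, the proof quotes one result: the theorem of Bieri and Strebel that finite presentability implies tameness (Theorem~\ref{tame}). That statement is purely qualitative, and \cite{W1} uses it too.

Several ideas come from earlier work. The exponential cost of commuting appears in \cite[Lemmas 5.3, 5.4 and Theorem 6.1]{W1}. Induction on the Euclidean radius is due to Bieri and Strebel; our Lemma~\ref{geometric} is a form of their Lemma 1.1, and (ii) plays the role of their Lemmas 3.2 and 3.4. Weighted norms in which one term dominates are standard in the division of convergent power series \cite{Ga,HM}, and weights were used to bound the length of Gr\"obner reductions in \cite{DMY}. The flows in (iii) are a well-known geometric form of the Magnus embedding; see \cite{MRUV}.

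Part of the same argument settles the relative version of Question~\ref{question}, also posed in \cite[Problem 1.1]{W2}, and improves \cite[Theorem 1.4]{W1}.

\begin{theorem}
\label{relative}
The Dehn function of a finitely generated metabelian group relative to the variety of metabelian groups is $\preccurlyeq2^n$.
\end{theorem}

\emph{The structure of this paper.} Section~\ref{prelim} fixes notation. Section~\ref{membership} treats division in modules, and Section~\ref{finitepresented} extracts what we need from tameness. Theorem~\ref{main} is proved in Section~\ref{maintheorem}. Sections~\ref{relativedehn} and~\ref{comments} contain Theorem~\ref{relative} and an embedding result.

\section{Preliminaries}
\label{prelim}

\subsection{Notation}

Words need not be reduced. We write $|w|$ for the length of $w$ and $=_F$ for equality in the free group. Our conventions are $\cj uy=uyu^{-1}$ and $[y,z]=yzy^{-1}z^{-1}$, so that for all words $p,q,y,z$,
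\begin{equation}
\label{swap}
p\,yz\,q=_F\cj p{[y,z]}\cdot p\,zy\,q.
\end{equation}
On $\R^k$ we use the standard inner product, the Euclidean norm $\|\cdot\|$ and the $\ell^1$-norm $\|\cdot\|_1$. Vectors are compared coordinatewise. We put $T=\Z^k$, where $k\geqslant1$, and write $t^\alpha$ for the element of the group ring $\Z T$ corresponding to $\alpha\in T$. Constants implied by $O(\cdot)$ depend only on the group and on choices made once and for all.

\subsection{Dehn Function}
\label{prelim2}

Up to $\approx$, the Dehn function does not depend on the finite presentation. A subgroup of finite index in a finitely presented group is finitely presented and has an equivalent Dehn function \cite{Al}. Finitely generated abelian groups have Dehn function $\preccurlyeq n^2$.

Fix a finite presentation of a group $G$ with an abelian normal subgroup $A$. Call a word \emph{null} if it represents $1$, and \emph{closed} if it represents an element of $A$. Area is subadditive on products of null words, and is unchanged by free equality, conjugation and inversion. For closed words $y,z$ define
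\[\kappa(y,z)=\area([y,z]).\]
By \eqref{swap}, interchanging adjacent closed subwords $y,z$ of a null word changes its area by at most $\kappa(y,z)$.

\begin{lemma}
\label{kappa}
For closed words $y,z,z'$ and any word $u$,
\begin{enumerate}[(a)]
\item $\kappa(y,z)=\kappa(z,y)=\kappa(y,z^{-1})=\kappa(\cj uy,\cj uz)$;
\item $\kappa(y,zz')\leqslant\kappa(y,z)+\kappa(y,z')$;
\item $\kappa(y,z)\leqslant2\area(z)$ if $z$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Each commutator in (a) is freely conjugate to $[y,z]^{\pm1}$. For (b) and (c), use $[y,zz']=_F[y,z]\cdot\cj z{[y,z']}$ and $[y,z]=\cj yz\cdot z^{-1}$.
\end{proof}

\section{The Membership Problem for a Submodule}
\label{membership}

Let $M$ be a free $\Z T$-module with basis $e_1,\dots,e_m$, and let $S$ be a submodule. The \emph{monomials} $t^\alpha e_j$ form a $\Z$-basis of $M$. For $g\in M$, let $|g|$ be the sum of the absolute values of its coefficients, and let $\deg g$ be the largest $\|\alpha\|_1$ among its monomials (with $\deg0=0$). Let $S_+$ consist of the elements of $S$ all of whose monomials have $\alpha\geqslant0$.

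\subsection{A Gr\"obner Basis}

Choose $\omega_1,\dots,\omega_k,\eta_1,\dots,\eta_m\in[1,2]$ linearly independent over $\mathbb Q$, and define the \emph{height} of a monomial by
\[h(t^\alpha e_j)=\langle\omega,\alpha\rangle+\eta_j.\]
Distinct monomials have distinct heights. For $g\neq0$, let $\LT(g)$ be the highest term of $g$, coefficient included. The next lemma is the standard existence of Gr\"obner bases over $\Z$.

\begin{lemma}
\label{groebner}
There is a finite set $\mathcal F\subset S_+\setminus\{0\}$ such that, for every nonzero $g\in S_+$, the term $\LT(g)$ is a positive integer multiple of $t^\alpha\LT(f)$ for some $f\in\mathcal F$ and $\alpha\geqslant0$.
\end{lemma}

\begin{proof}
Fix $j$. For $\alpha\geqslant0$, consider the elements of $S_+$ with no monomial higher than $t^\alpha e_j$. Their coefficients at $t^\alpha e_j$ form a group $d_\alpha\Z$ with $d_\alpha\geqslant0$. If $0\leqslant\beta\leqslant\alpha$, multiplication by $t^{\alpha-\beta}$ shows that $d_\beta\in d_\alpha\Z$.

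By Dickson's lemma \cite{Di}, every subset of $\Z_{\geqslant0}^{k+1}$ has finitely many minimal elements. For each minimal element $(\beta,d_\beta)$ of $\{(\alpha,d_\alpha)\mid d_\alpha>0\}$, choose $f\in S_+$ with $\LT(f)=d_\beta t^\beta e_j$, and put $\pm f$ in $\mathcal F$. Do this for every $j$.

If $g\in S_+$ has $\LT(g)=ct^\alpha e_j$, then $d_\alpha>0$, and $(\alpha,d_\alpha)$ lies above some minimal $(\beta,d_\beta)$. Since $0<d_\beta\leqslant d_\alpha$ and $d_\alpha\mid d_\beta$, we have $d_\beta=d_\alpha$, and this number divides $c$.
\end{proof}

\subsection{Division}

\begin{proposition}
\label{division}
There is a constant $C$ such that, for $n\geqslant1$, every $g\in S$ with $\deg g\leqslant n$ is a sum of at most $C^n|g|$ elements $t^\alpha f$ with $f\in\mathcal F$ and $\|\alpha\|_1\leqslant Cn$.
\end{proposition}

\begin{proof}
For $K>1$, define a norm on $M$ by
\[N\Big(\sum_\mu c_\mu\mu\Big)=\sum_\mu|c_\mu|K^{h(\mu)},\]
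where $\mu$ runs over the monomials. The leading monomial of each $f\in\mathcal F$ has positive height and is strictly higher than the other monomials of $f$. As $\mathcal F$ is finite, we can fix $K$ so large that
\[N(\LT(f))\geqslant N(f-\LT(f))+1\qquad\text{for all }f\in\mathcal F.\]

Let $0\neq g\in S_+$ have all its monomials of height at most $H$, and take $f,\alpha$ from Lemma~\ref{groebner}. Subtracting $t^\alpha\LT(f)$ from $g$ lowers the norm by exactly $K^{\langle\omega,\alpha\rangle}N(\LT(f))$. Subtracting the rest of $t^\alpha f$ raises it by at most $K^{\langle\omega,\alpha\rangle}N(f-\LT(f))$. Since $\alpha\geqslant0$, we get
\[N(g-t^\alpha f)\leqslant N(g)-1.\]
Moreover $\|\alpha\|_1\leqslant\langle\omega,\alpha\rangle\leqslant H$, and $g-t^\alpha f$ is again an element of $S_+$ with all heights at most $H$. Repeating the step, we reach $0$ after at most $N(g)\leqslant K^H|g|$ subtractions.

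For any $g\in S$ with $\deg g\leqslant n$, apply this to $t^{(n,\dots,n)}g\in S_+$ with $H=(2k+4)n$, and multiply back by $t^{-(n,\dots,n)}$. The proposition follows with $C=\max\{K^{2k+4},3k+4\}$.
\end{proof}

\section{A Property of Finitely Presented Metabelian Groups}
\label{finitepresented}

\subsection{A Theorem of Bieri and Strebel}

A $\Z T$-module $A$ is \emph{tame} if for every unit vector $\xi\in\R^k$ there is a sign $\varepsilon=\pm1$ such that $A$ is finitely generated over the subring of $\Z T$ spanned by $\{t^\beta\mid\langle\varepsilon\xi,\beta\rangle\leqslant0\}$.

\begin{theorem}[{\cite[Theorem 5.1]{BS}, the ``only if'' part}]
\label{tame}
If $G$ is finitely presented and $A$ is an abelian normal subgroup with $G/A=T$, then $A$ is a tame $\Z T$-module under conjugation.
\end{theorem}

\subsection{A Geometric Lemma}

\begin{lemma}
\label{geometric}
Let $A$ be a tame $\Z T$-module, generated by a finite set $\mathcal A=-\mathcal A$. There is a constant $D\geqslant2$ with the following property. If $r\geqslant D^2$ and $\alpha\in T$ has $\|\alpha\|\leqslant r$, then there is a sign $\varepsilon$ such that every $b\in\mathcal A$ can be written as
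\[b=\sum_{j=1}^lt^{\beta_j}b_j,\qquad l\leqslant D,\quad b_j\in\mathcal A,\quad\|\beta_j\|_1\leqslant D,\quad\|\varepsilon\alpha+\beta_j\|\leqslant r-1.\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector and $\varepsilon$ a sign provided by tameness. Expressing the finitely many generators over the subring in terms of $\mathcal A$, we find $c$ such that $A$ is spanned over $\Z$ by the elements $t^\beta a$ with $a\in\mathcal A$ and $\langle\varepsilon\xi,\beta\rangle\leqslant c$. Every element of $T$ maps $A$ onto itself, so we may take $c=-3$. Write each $b\in\mathcal A$ as a sum of such elements. The finitely many exponents $\beta$ that occur satisfy $\langle\varepsilon\xi',\beta\rangle\leqslant-2$ for all $\xi'$ in a neighbourhood of $\xi$.

Cover the unit sphere by finitely many of these neighbourhoods. Let $D\geqslant2$ bound the number of summands and the norms $\|\beta\|_1$ in all the corresponding sums. Given $\alpha$, write $\alpha=\|\alpha\|\xi'$ with $\|\xi'\|=1$, and use the sign and the sums of a neighbourhood containing $\xi'$. As $0\leqslant\|\alpha\|\leqslant r$ and $r\geqslant D^2\geqslant4$,
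\[\|\varepsilon\alpha+\beta_j\|^2\leqslant\|\alpha\|^2-4\|\alpha\|+D^2\leqslant r^2-4r+D^2\leqslant(r-1)^2.\qedhere\]
\end{proof}

\section{Main Theorem}
\label{maintheorem}

\subsection{Preparation}
\label{preparation}

Let $G$ be finitely presented, and let $A$ be an abelian normal subgroup such that $G/A$ is abelian of torsion-free rank $k$. If $k=0$, then $A$ has finite index, so $\delta_G(n)\preccurlyeq n^2$ by Section~\ref{prelim2}. This proves Theorem~\ref{main}(1).

From now on $k>0$. After passing to a subgroup of finite index containing $A$, we may assume that $G/A=T=\Z^k$. Let $\mathcal T=\{t_1,\dots,t_k\}\subset G$ lift the standard basis. Choose a finite set $\mathcal B\subset A$ such that $X=\mathcal T\sqcup\mathcal B$ generates $G$, and fix any finite presentation of $G$ on $X$. Write $\theta(w)\in T$ for the image of a word $w$, so that $w$ is closed exactly when $\theta(w)=0$. The finite set of closed words
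\[\mathcal A=\mathcal B^{\pm1}\cup\{[s,s']\mid s,s'\in\mathcal T^{\pm1}\}\]
is stable under inversion.

A \emph{$\mathcal T$-word} is a word in $\mathcal T^{\pm1}$. For $\alpha=(m_1,\dots,m_k)\in T$, put $\overline\alpha=t_1^{m_1}\cdots t_k^{m_k}$. We can \emph{sort} the letters of a $\mathcal T$-word $u$ by their indices, using at most $\binom{|u|}2$ interchanges of adjacent letters. The resulting word is freely equal to $\overline{\theta(u)}$.

\begin{lemma}
\label{collect}
A closed word $w$ of length at most $n$ is freely equal to a product of at most $n^2$ words $\cj ua$, where $a\in\mathcal A$ and $u$ is a $\mathcal T$-word with $|u|\leqslant n$.
\end{lemma}

\begin{proof}
Working from left to right, use $ub=_F\cj ub\cdot u$ on each letter $b\in\mathcal B^{\pm1}$. This gives at most $n$ factors of the required form, followed by a closed $\mathcal T$-word of length at most $n$. By \eqref{swap}, sorting that word gives at most $\binom n2$ further factors and leaves a freely trivial word.
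\end{proof}

In particular, the image of $\mathcal A$ generates the module $A$. By Theorem~\ref{tame}, Lemma~\ref{geometric} applies to it, and we fix the resulting constant $D$.

\subsection{Main Lemmas}

For a $\mathcal T$-word $u$, let $n_i$ be the number of its letters equal to $t_i$ or $t_i^{-1}$, and put $\sigma(u)=\|(n_1,\dots,n_k)\|$. This number is unchanged by inverting $u$ or permuting its letters. We have $\sigma(\overline\alpha)=\|\alpha\|$ and
\begin{equation}
\label{size}
\begin{gathered}
\|\theta(u)\|\leqslant\sigma(u)\leqslant|u|\leqslant\sqrt k\,\sigma(u),\\
\sqrt{\sigma(p)^2+\sigma(q)^2}\leqslant\sigma(pq)\leqslant\sigma(p)+\sigma(q),
\end{gathered}
\end{equation}
where the second line holds because the letter counts are additive and nonnegative. For $\mathcal T$-words $u$ and real $r\geqslant0$, define
\[c(u)=\max_{a,b\in\mathcal A}\kappa(a,\cj ub),\qquad\Phi(r)=\max\{c(u)\mid\sigma(u)\leqslant r\}.\]
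The function $\Phi$ is finite and nondecreasing. Freely equal words have the same value of $c$, and $c(u^{-1})=c(u)$ by Lemma~\ref{kappa}(a).

\begin{lemma}
\label{sorting}
Every $\mathcal T$-word $u$ satisfies
\[c(u)\leqslant\Phi(\|\theta(u)\|)+|u|^2\,\Phi\big(\sigma(u)/\sqrt2\big).\]
\end{lemma}

\begin{proof}
Consider one interchange in the sorting of $u$, from $v=p\,ss'\,q$ to $v'=p\,s's\,q$. By \eqref{swap}, we have $\cj vb=_Fz\cdot\cj{v'}b\cdot z^{-1}$ with $z=\cj p{[s,s']}$. Since $[s,s']\in\mathcal A$, Lemma~\ref{kappa} gives
\[c(v)\leqslant c(v')+2c(p).\]
The same argument applied to $v^{-1}$ and $(v')^{-1}$ gives
\[c(v)\leqslant c(v')+2c(q).\]
By \eqref{size}, $\sigma(p)^2+\sigma(q)^2\leqslant\sigma(v)^2=\sigma(u)^2$, so one of $\sigma(p),\sigma(q)$ is at most $\sigma(u)/\sqrt2$. Hence $c(v)\leqslant c(v')+2\Phi(\sigma(u)/\sqrt2)$. After at most $|u|^2/2$ interchanges we reach a word freely equal to $\overline{\theta(u)}$, and $c\big(\overline{\theta(u)}\big)\leqslant\Phi(\|\theta(u)\|)$.
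\end{proof}

\begin{lemma}
\label{commute}
If $y,z$ are closed words of length at most $n$, then $\kappa(y,z)\leqslant2^{O(n)}$.
\end{lemma}

\begin{proof}
Expand $y$ and $z$ by Lemma~\ref{collect}. Since $\kappa(\cj ua,\cj vb)\leqslant c(u^{-1}v)$, Lemma~\ref{kappa} gives $\kappa(y,z)\leqslant n^4\Phi(2n)$. So it suffices to bound $\Phi$ by an exponential function.

Let $r\geqslant D^2$ and $\sigma(u)\leqslant r$, and apply Lemma~\ref{geometric} to $\alpha=\theta(u)$. Replacing $u$ by $u^{-1}$ changes neither $c(u)$ nor $\sigma(u)$, so we may assume that $\varepsilon=1$. Putting $v_j=\overline{\beta_j}$, we obtain for each $b\in\mathcal A$ an expression
\[b=_Fw\cdot\cj{v_1}{b_1}\cdots\cj{v_l}{b_l},\qquad l\leqslant D,\quad|v_j|\leqslant D,\quad\|\theta(uv_j)\|\leqslant r-1,\]
where $b_j\in\mathcal A$ and $w$ is a null word of bounded length. Thus $\area(w)\leqslant E$ for a constant $E$ independent of $r$, $u$ and $b$. Conjugating by $u$ and using Lemma~\ref{kappa}, we get
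\[\kappa(a,\cj ub)\leqslant2E+\sum_{j=1}^lc(uv_j)\qquad\text{for all }a\in\mathcal A.\]
By \eqref{size}, $\sigma(uv_j)\leqslant r+D$ and $|uv_j|^2\leqslant k(r+D)^2$. Lemma~\ref{sorting} therefore yields
\[\Phi(r)\leqslant2E+D\,\Phi(r-1)+Dk(r+D)^2\,\Phi\big((r+D)/\sqrt2\big).\]
Put $K=2D$. As $1/\sqrt2<3/4$, there is $r_0\geqslant D^2$ such that for all $r>r_0$,
\[\Phi(r)\leqslant D\,\Phi(r-1)+2E+r^3\Phi(3r/4)\qquad\text{and}\qquad2E+r^3K^{3r/4}\leqslant\tfrac12K^r.\]
Let $B=\Phi(r_0)+1$. We claim that $\Phi(r)\leqslant BK^r$ for all $r\geqslant0$. This is clear for $r\leqslant r_0$. For $r>r_0$ we have $3r/4\leqslant r-1$, so induction on $\lceil r\rceil$ gives
\[\Phi(r)\leqslant DBK^{r-1}+B\big(2E+r^3K^{3r/4}\big)\leqslant\tfrac12BK^r+\tfrac12BK^r.\qedhere\]
\end{proof}

\subsection{The Module of Flows}
\label{flows}

Let $\Gamma$ be the directed graph with vertex set $T$ and with an edge $(\alpha,x)$ from $\alpha$ to $\alpha+\theta(x)$ for each $\alpha\in T$ and $x\in X$. The edges with $x\in\mathcal B$ are loops. Let $M$ be the free abelian group on the edges. Translation makes $M$ a free $\Z T$-module with basis $\{(0,x)\mid x\in X\}$.

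A word $w$ traces a path in $\Gamma$ starting at $0$. Its \emph{flow} $\fl(w)\in M$ is the sum of the edges crossed, where an edge crossed backwards counts with sign $-1$. Both $|\fl(w)|$ and $\deg\fl(w)$ are at most $|w|$. For closed words $y,z$ and any word $u$,
\begin{equation}
\label{flowrules}
\fl(yz)=\fl(y)+\fl(z),\qquad\fl(y^{-1})=-\fl(y),\qquad\fl(\cj uy)=t^{\theta(u)}\fl(y).
\end{equation}

\begin{lemma}
\label{zeroflow}
Let $w$ be a null word with $\fl(w)=0$, and suppose that every vertex $\alpha$ on its path has $\|\alpha\|_1\leqslant\rho$, where $\rho\geqslant1$. Then $\area(w)\leqslant|w|^2\,2^{O(\rho)}$.
\end{lemma}

\begin{proof}
To an edge $e=(\alpha,x)$ ending at $\beta$, attach the closed word $\gamma_e=\overline\alpha\,x\,(\overline\beta)^{-1}$. Suppose that the path of $w$ crosses the edges $e_1,\dots,e_L$ with signs $\varepsilon_1,\dots,\varepsilon_L$, where $L=|w|$. The path begins and ends at $0$, so by telescoping
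\begin{equation}
\label{telescope}
w=_F\gamma_{e_1}^{\varepsilon_1}\cdots\gamma_{e_L}^{\varepsilon_L}.
\end{equation}
Bring together the factors belonging to each edge, using at most $L^2$ interchanges of adjacent factors. Since $\fl(w)=0$, the result is freely trivial. Every factor has length at most $2\rho+1$, so each interchange changes the area by at most $2^{O(\rho)}$, by Lemma~\ref{commute}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{proofmain}

\begin{proof}
Part (1) was proved in Section~\ref{preparation}. For part (2), note that by \eqref{flowrules} the flows of null words form a submodule $S$ of $M$. Take $\mathcal F$ and $C$ as in Proposition~\ref{division}, and for each $f\in\mathcal F$ fix a null word $r_f$ with $\fl(r_f)=f$.

Let $w$ be a null word of length at most $n$. By Proposition~\ref{division},
\[\fl(w)=\sum_{i=1}^lt^{\alpha_i}f_i,\qquad l\leqslant nC^n,\quad f_i\in\mathcal F,\quad\|\alpha_i\|_1\leqslant Cn.\]
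The null word
\[z=\prod_{i=1}^l\cj{\overline{\alpha_i}}{r_{f_i}}\]
has the same flow as $w$, and $\area(z)\leqslant\sum_i\area(r_{f_i})\leqslant2^{O(n)}$.

Thus $wz^{-1}$ is a null word with zero flow. It is a product of $l+1$ closed words of length $O(n)$. Hence its length is at most $2^{O(n)}$, while its path stays within distance $O(n)$ of the origin. Lemma~\ref{zeroflow} gives $\area(wz^{-1})\leqslant2^{O(n)}$, and so
\[\area(w)\leqslant\area(wz^{-1})+\area(z)\leqslant2^{O(n)}.\]
Therefore $\delta_G(n)\preccurlyeq2^n$.
\end{proof}

\section{Relative Dehn Functions}
\label{relativedehn}

Let $G=F/R$ be metabelian, where $F$ is free on $X=\{t_1,\dots,t_k\}$. By Hall's theorem \cite{Ha}, $R/F''$ is the normal closure in $F/F''$ of a finite set $\mathcal R$. The \emph{relative area} of $w\in R$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product equals $w$ in $F/F''$. Its maximum over words in $R$ of length at most $n$ is the \emph{relative Dehn function}; see \cite[Section 6.2]{W1}.

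\begin{proof}[Proof of Theorem~\ref{relative}]
Define flows as in Section~\ref{flows}, using the abelianization map $\theta\colon F\to\Z^k$. The closed words are now those in $F'$. All the $\gamma_e$ lie in $F'$, so \eqref{telescope} shows that a closed word with zero flow lies in $F''$. By \eqref{flowrules}, $S=\fl(R\cap F')$ is a submodule of $M$.

Fix words in $R$ whose images form a basis of the lattice $\theta(R)$. If $w\in R$ has length at most $n$, then the coordinates of $\theta(w)$ in this basis are $O(n)$. Multiplying $w$ by $O(n)$ of the fixed words and their inverses, we obtain $w'\in R\cap F'$ of length $O(n)$. The relative areas of $w$ and $w'$ differ by $O(n)$.

As in Section~\ref{proofmain}, Proposition~\ref{division} gives a word $z$ with $\fl(z)=\fl(w')$ that is a product of at most $2^{O(n)}$ conjugates of words from a fixed finite subset of $R\cap F'$. Then $w'z^{-1}\in F''$, so $w'$ has relative area at most $2^{O(n)}$.
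\end{proof}

\section{Further Comments}
\label{comments}

The examples in Section~\ref{intro} show that $2^n$ is the best possible bound for the class of finitely presented metabelian groups. Theorem~\ref{main} also extends \cite[Theorem 1.5]{W1} from wreath products to all finitely generated metabelian groups.

\begin{corollary}
Every finitely generated metabelian group embeds in a finitely presented metabelian group whose Dehn function is $\approx2^n$.
\end{corollary}

\begin{proof}
By the Baumslag--Remeslennikov theorem (see \cite{Ba}), the group embeds in a finitely presented metabelian group $H$. The Dehn function of $H\times BS(1,2)$ is $\preccurlyeq2^n$ by Theorem~\ref{main}. It is $\succcurlyeq2^n$ because $BS(1,2)$ is a retract.
\end{proof}

\begin{thebibliography}{MRUV10}

\bibitem[Alo90]{Al}
J.~M. Alonso, \emph{In\'egalit\'es isop\'erim\'etriques et quasi-isom\'etries}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 761--764.

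\bibitem[Bau73]{Ba}
G.~Baumslag, \emph{Subgroups of finitely presented metabelian groups}, J. Austral. Math. Soc. \textbf{16} (1973), 98--110.

\bibitem[BG96]{BG}
M.~R. Bridson and S.~M. Gersten, \emph{The optimal isoperimetric inequality for torus bundles over the circle}, Quart. J. Math. Oxford (2) \textbf{47} (1996), 1--23.

\bibitem[BS80]{BS}
R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem[Dic13]{Di}
L.~E. Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem[DMY86]{DMY}
T.~Dub\'e, B.~Mishra and C.~K. Yap, \emph{Admissible orderings and bounds for Gr\"obner bases normal form algorithm}, technical report, Courant Institute, New York University, 1986.

\bibitem[Gal79]{Ga}
A.~Galligo, \emph{Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie analytique locale}, Ann. Inst. Fourier \textbf{29} (1979), no.~2, 107--184.

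\bibitem[GH01]{GH}
J.~R.~J. Groves and S.~M. Hermiller, \emph{Isoperimetric inequalities for soluble groups}, Geom. Dedicata \textbf{88} (2001), 239--254.

\bibitem[Hal54]{Ha}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[HM94]{HM}
H.~Hauser and G.~M\"uller, \emph{A rank theorem for analytic maps between power series spaces}, Publ. Math. IH\'ES \textbf{80} (1994), 95--115.

\bibitem[KR12]{KR}
M.~Kassabov and T.~R. Riley, \emph{The Dehn function of Baumslag's metabelian group}, Geom. Dedicata \textbf{158} (2012), 109--119.

\bibitem[MRUV10]{MRUV}
A.~Myasnikov, V.~Roman'kov, A.~Ushakov and A.~Vershik, \emph{The word and geodesic problems in free solvable groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4655--4682.

\bibitem[Wan20]{W1}
W.~Wang, \emph{Dehn functions of finitely presented metabelian groups}, arXiv:2010.03637.

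\bibitem[Wan24]{W2}
W.~Wang, \emph{From ideal membership problem for polynomial rings to Dehn functions of metabelian groups}, arXiv:2408.01518.

\end{thebibliography}

\end{document}
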